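\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RP}{\mathbb{R}P}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vol}{\operatorname{Vol}}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{The second conformal eigenvalue of real projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim conjectured that, among conformally round metrics of fixed volume on
$\RP^n$, the second positive Laplace eigenvalue approaches its supremum
when a round sphere bubbles off the round projective space. We prove the
conjecture in dimensions three and four and disprove it in every
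dimension $n\ge36$. For $n\ge5$ we also replace the factor $2$ in the
best known upper bound by $1+5/(n+1)$. The upper bounds are obtained by
folding the Veronese embedding and estimating the two sheets of the fold
together.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Projective spaces of low dimension}
Let $0=\lambda_0<\lambda_1(g)\le\lambda_2(g)\le\cdots$ be the Laplace
eigenvalues of a closed connected Riemannian manifold $(M,g)$ of
dimension $n$. We use the scale invariant quantities
$$\bar\lambda_k(g)=\lambda_k(g)^{n/2}\,\vol(M,g).$$
For $M=\Sp^n$ or $M=\RP^n$, let $g_0$ be the metric of curvature one, and
let $\Lambda_k(M)$ be the supremum of $\bar\lambda_k(g)$ over the smooth
metrics $g\in[g_0]$. Write $\omega_n=\vol(\Sp^n,g_0)$. By the results of
Hersch \cite{H}, Li--Yau \cite{LY} and El Soufi--Ilias \cite{EI}, the
round metric maximizes the first eigenvalue:
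$$\Lambda_1(\Sp^n)=n^{n/2}\omega_n,\qquad
\Lambda_1(\RP^n)=L_n:=\tfrac12(2n+2)^{n/2}\omega_n.$$

Attaching a spherical bubble, Colbois and El Soufi \cite{CE} showed that
\begin{equation}\label{bubble}
\Lambda_2(M)\ge\Lambda_1(M)+n^{n/2}\omega_n.
\end{equation}
On $\Sp^2$ this is an equality by a theorem of Nadirashvili \cite{N}.
Girouard, Nadirashvili and Polterovich \cite{GNP} developed his idea into
a general method: fold the space across the boundary of a cap, and let a
homotopy argument select the cap. They obtained an almost sharp bound on
odd-dimensional spheres. Petrides \cite{P} extended it to all dimensions,
and Kim \cite{K1} proved that \eqref{bubble} is an equality on every
sphere.

For projective spaces the right-hand side of \eqref{bubble} equals
$(1+\theta_n)L_n$, where
$$\theta_n=2\left(\frac{n}{2n+2}\right)^{n/2}.$$
Equality on $\RP^2$ is due to Nadirashvili and Penskoi \cite{NP}; see
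\cite{Kar} for all higher eigenvalues of this surface. The following was
proposed in \cite{K2}.

\begin{conj}[Kim]\label{kim}
For all $n\ge3$ one has $\Lambda_2(\RP^n)=(1+\theta_n)L_n$.
\end{conj}

To our knowledge it has been open in every dimension $n\ge3$. The best
available upper bound is
\begin{equation}\label{two}
\Lambda_2(\RP^n)\le2L_n,
\end{equation}
proved in \cite{K2} and extended to general conformal classes in
\cite{EG}. Our first result is

\begin{theorem}\label{low}
Conjecture \ref{kim} holds for $n=3$ and $n=4$. More precisely, every
metric $g\in[g_0]$ satisfies
\begin{align*}
\lambda_2(g)^{3/2}\,\vol(\RP^3,g)&<(16\sqrt2+6\sqrt3)\,\pi^2,\\
\lambda_2(g)^{2}\,\vol(\RP^4,g)&<176\,\pi^2,
\end{align*}
respectively, and neither constant can be lowered.
\end{theorem}

The two constants are $(1+\theta_3)L_3$ and $(1+\theta_4)L_4$, so their
optimality follows from \eqref{bubble}.

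\begin{remark}
The factor $2$ in \eqref{two} appears because each of the two sheets of a
fold is bounded by the full conformal volume. We cut the volume densities
of both sheets at a common level, and count the part below that level
only once. The closest earlier work is that of Pigazzini \cite{Pig}, who
combined folding with estimates of a truncated conformal area to find the
supremum of the second eigenvalue on the two-torus. See also Kang
\cite{Kang} for individual conformal classes of tori.
\end{remark}

\subsection{Eigenvalue estimates in higher dimensions}
The same method improves \eqref{two} in all remaining dimensions.

\begin{theorem}\label{upper}
Let $n\ge5$. Every metric $g\in[g_0]$ on $\RP^n$ satisfies
$$\bar\lambda_2(g)<\Bigl(1+\frac5{n+1}\Bigr)L_n.$$
\end{theorem}

Thus $\Lambda_2(\RP^n)/\Lambda_1(\RP^n)\to1$ as $n\to\infty$. Conjecture
\ref{kim} predicts that the convergence is exponentially fast. This is
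not the case.

\begin{theorem}\label{counter}
For every $n\ge36$ there is a smooth metric $g\in[g_0]$ on $\RP^n$ with
$$\bar\lambda_2(g)\ge\Bigl(1+\frac1{4n^3}\Bigr)L_n>(1+\theta_n)L_n.$$
In particular, Conjecture \ref{kim} is false for all $n\ge36$.
\end{theorem}

\begin{remark}
No bubbling is involved in Theorem \ref{counter}. The first eigenvalue of
the round metric is multiple, and one can raise all of its copies but one
at the expense of the remaining copy. The gain is polynomially small in
$n$, whereas the gain from a bubble is exponentially small.
\end{remark}

\begin{remark}
We do not decide whether the conjectured value is correct for
$5\le n\le35$. Nor do we determine the exact order of
$\Lambda_2(\RP^n)/L_n-1$, which lies between $n^{-3}$ and $n^{-1}$.
\end{remark}

\subsection{Plan of the paper}
Sections 2.1--2.3 set up the folding argument and reduce the upper bounds
to an integral involving two M\"obius transformations. In section 2.4 we
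deduce Theorems \ref{low} and \ref{upper} from an inequality for a single
transformation, which is proved in sections 2.5 and 2.6. Three auxiliary
lemmas are postponed to section 3. Section 4 contains the proof of
Theorem \ref{counter}.

\section{Proof of Theorems \ref{low} and \ref{upper}}

\subsection{The Veronese embedding}
We regard functions on $\RP^n$ as even functions of
$x=(x_0,\dots,x_n)\in\Sp^n$, and write $\E$ for the average with respect
to the round measure. Let $\R^{m+1}$ be the space of traceless symmetric
matrices of order $n+1$, with the Hilbert--Schmidt product. The Veronese
map
$$\Phi:\RP^n\to\Sp^m,\qquad
\Phi(x)=\sqrt{\frac{n+1}n}\,\Bigl(xx^T-\frac{I}{n+1}\Bigr),$$
is a minimal embedding with induced metric $g_1=\frac{2n+2}{n}g_0$. Note
that $n^{n/2}\vol(g_1)=L_n$.

For a unit vector $e\in\Sp^m$ consider the height function
$t=e\cdot\Phi$. After a rotation of $\R^{n+1}$,
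\begin{equation}\label{height}
t=\sum_{i=0}^n\alpha_ix_i^2,\qquad\sum\alpha_i=0,\qquad
\sum\alpha_i^2=\frac{n+1}n.
\end{equation}
The standard moments of the sphere give
\begin{equation}\label{moments}
\E t=0,\qquad\E t^2=\frac2{n(n+3)},\qquad
\E t^3=\frac{8\sum\alpha_i^3}{(n+1)(n+3)(n+5)}.
\end{equation}
In the metric $g_1$ we have $\Delta t=-nt$ and $|\nabla t|^2\le1-t^2$.

If $e$ lies on the image of $\Phi$, then $\alpha=(1,-\frac1n,\dots,-\frac1n)$
and the height function is
$$t_*=1-\frac{n+1}n\,\sigma,\qquad\sigma=1-x_0^2.$$
This direction is extremal in the following sense.

\begin{lemma}\label{extremal}
Let $\psi$ be a $C^1$ function on a neighbourhood of $[-1,1]$ such that
$\psi'$ is convex. Then $\E\psi(t)\le\E\psi(t_*)$ for every $e\in\Sp^m$.
\end{lemma}

The proof is given in section 3.1.

Every M\"obius transformation of $\Sp^m$ multiplies lengths at the point
$y$ by $\sqrt{1-|a|^2}/(1-a\cdot y)$, for some $a$ in the open unit ball
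$\mathbb B^{m+1}$. Accordingly, we define on $\RP^n$ the functions
$$P_a=\frac{\sqrt{1-|a|^2}}{1-a\cdot\Phi}.$$

\subsection{Folding of spherical caps}
For $\xi\in\mathbb B^{m+1}$ let
$$T_\xi(y)=\xi+\frac{(1-|\xi|^2)(y+\xi)}{|y+\xi|^2},\qquad y\in\Sp^m.$$
These are M\"obius transformations, and $T_{R\xi}\circ R=R\circ T_\xi$
for orthogonal $R$. We use Hersch's lemma in the following form
(see \cite{H,GNP,Lau}). For a probability measure $\nu$ on $\Sp^m$ without
atoms there is a unique $\xi$ with $\int T_\xi\,d\nu=0$, and $\xi$ is
continuous in $\nu$ with respect to weak convergence.

Given $r\in[0,1)$ and $p\in\Sp^m$, let $\phi_{r,p}:\Sp^m\to\Sp^m$ be the
\emph{fold} onto the cap $\{y\cdot p\le r\}$. It is the identity on the
cap, and the conformal reflection in the boundary of the cap elsewhere.
Set $\phi_{1,p}=\mathrm{id}$. If $R_p$ denotes the reflection in the
hyperplane $p^\perp$, then $\phi_{0,-p}=R_p\circ\phi_{0,p}$.

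The next statement is the form of the topological argument of \cite{GNP}
that emerged in \cite{P,FL,KS1,K1}. It was applied to the Veronese map in
\cite{K2}. We include a short proof.

\begin{proposition}\label{fold}
Let $g$ be a metric on $\RP^n$ and let $u_1$ be an eigenfunction for
$\lambda_1(g)$. There exist $r,p,\xi$ such that all components of
$\Psi=T_\xi\circ\phi_{r,p}\circ\Phi$ are orthogonal to $1$ and $u_1$ in
$L^2(dv_g)$.
\end{proposition}

\begin{proof}
The map $\phi_{r,p}\circ\Phi$ is at most two-to-one, so the push-forward
of $dv_g$ has no atoms. Let $\xi(r,p)$ be the point given by Hersch's
lemma, let $\Psi_{r,p}$ be the corresponding map, and put
$$h(r,p)=\int\Psi_{r,p}\,u_1\,dv_g\in\R^{m+1}.$$
By dominated convergence, $\xi$ and $h$ are continuous on
$[0,1]\times\Sp^m$. Moreover $h(1,p)$ is independent of $p$, and the
uniqueness of $\xi$ gives $h(0,-p)=R_ph(0,p)$.

Suppose that $h$ never vanishes. Identify $(r,p)$ with the point
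$w=(\sqrt{1-r^2}\,p,r)$ of the closed upper hemisphere of $\Sp^{m+1}$,
whose pole is $o=(0,1)$. Apply to $(h(r,p),0)$ the rotation in the plane
of $o$ and $(p,0)$ that takes $o$ to $w$. This produces a continuous
nonvanishing tangent field $v$ on the hemisphere. On the equator,
$$v(p,0)=\bigl(h-(h\cdot p)p,\,-h\cdot p\bigr),\qquad h=h(0,p),$$
and this expression is unchanged when $(p,h)$ is replaced by
$(-p,R_ph)$. Hence $v$ extends to a nonvanishing tangent field on
$\Sp^{m+1}$ with $v(-w)=v(w)$. Moving along great circles, we obtain a
homotopy from the identity to $v/|v|$. This is impossible, because an
even map has even degree.
\end{proof}

\subsection{Test functions}
The components of $\Psi$ are Lipschitz, and therefore admissible in the
variational characterization of $\lambda_2$.

\begin{proposition}\label{test}
For every $g\in[g_0]$ there exist $a,b\in\mathbb B^{m+1}$ such that
$$\bar\lambda_2(g)\le L_n\,\E\max(P_a^n,P_b^n).$$
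\end{proposition}

\begin{proof}
Sum the Rayleigh inequalities for the components of $\Psi$. Since
$|\Psi|=1$, H\"older's inequality gives
$$\lambda_2(g)\vol(g)\le\int|d\Psi|_g^2\,dv_g
\le\Bigl(\int|d\Psi|_g^n\,dv_g\Bigr)^{2/n}\vol(g)^{1-2/n}.$$
The last integral is conformally invariant, so it can be computed in the
metric $g_1$. On each side of the fold, $\Psi$ is the composition of
$\Phi$ with a M\"obius transformation. Thus there are $a,b$ such that
almost everywhere $|d\Psi|_{g_1}^2$ equals $nP_a^2$ or $nP_b^2$.
\end{proof}

\subsection{Truncated conformal volume}
Put $\vartheta_n=\theta_n$ for $n=3,4$, and $\vartheta_n=5/(n+1)$ for
$n\ge5$. The main estimate is the following.

\begin{proposition}\label{main}
For $n\ge3$ and $0<|a|<1$,
\begin{equation}\label{trunc}
\E\,(P_a^n-1+\vartheta_n)_+<\vartheta_n.
\end{equation}
\end{proposition}

For $a=0$ the two sides of \eqref{trunc} are equal.

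\begin{proof}[Proof of Theorems \ref{low} and \ref{upper}]
With $c=1-\vartheta_n$ we have pointwise
$$\max(P_a^n,P_b^n)\le c+(P_a^n-c)_++(P_b^n-c)_+.$$
If $(a,b)\ne(0,0)$, Proposition \ref{main} yields
$\E\max(P_a^n,P_b^n)<c+2\vartheta_n=1+\vartheta_n$. If $a=b=0$, this
average equals $1$. In both cases Proposition \ref{test} gives
$\bar\lambda_2(g)<(1+\vartheta_n)L_n$.
\end{proof}

It remains to prove Proposition \ref{main}. From now on $a=\rho e$ with
$0<\rho<1$ and $|e|=1$, so that $P_a=\sqrt{1-\rho^2}/(1-\rho t)$.

\subsection{An estimate by moments}
Set
$$z=1-(1-\rho^2)^{n/2},\qquad
k_n(\rho)=\frac{(n-1)(n+2)}{n(n+3)}
\Bigl(1+\frac{8\rho}{3n(n+5)}\Bigr)^{-n-1}.$$
It is classical that $\E P_a^n\le1$ \cite{LY,EI}. We need a quantitative
version, based on the same integration by parts.

\begin{lemma}\label{deficit}
One has $1-\E P_a^n\ge k_n(\rho)\,z$.
\end{lemma}

\begin{proof}
Let $F(r)=(1-r^2)^{n/2}\,\E(1-rt)^{-n}$ and $W=1-t^2-|\nabla t|^2\ge0$.
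Differentiation gives
$$F'(r)=n(1-r^2)^{n/2-1}\,\E\bigl[(t-r)(1-rt)^{-n-1}\bigr].$$
Averaging the divergence of $(1-rt)^{-n}\nabla t$, we find that
$r|\nabla t|^2-t+rt^2$ is orthogonal to $(1-rt)^{-n-1}$. Therefore
\begin{equation}\label{derivative}
F'(r)=-nr(1-r^2)^{n/2-1}\,\E\bigl[W(1-rt)^{-n-1}\bigr].
\end{equation}
Since $\E|\nabla t|^2=n\E t^2$ and $\E(t|\nabla t|^2)=\frac n2\E t^3$,
it follows from \eqref{moments} that
$$\E W=\frac{(n-1)(n+2)}{n(n+3)},\qquad\E(Wt)=-\frac{n+2}2\,\E t^3.$$
By Lemma \ref{extremal},
$$\E t^3\le\E t_*^3=\frac{8(n-1)}{n^2(n+3)(n+5)}.$$
Hence $\E(Wt)\ge-\kappa\,\E W$ with $\kappa=4/(n(n+5))$. By Jensen's
inequality, the average in \eqref{derivative} is at least
$(1+\kappa r)^{-n-1}\E W$.

The measure $nr(1-r^2)^{n/2-1}dr$ on $[0,\rho]$ has mass $z$. Its
barycentre is at most $2\rho/3$, because its density with respect to
$r\,dr$ is nonincreasing. Integrating \eqref{derivative} and applying
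Jensen's inequality once more, we obtain the claim.
\end{proof}

\begin{lemma}\label{criterion}
Let $0<\eta<1$ and $0<\vartheta<1$. Suppose that $1-\eta\le k_n(\rho)$ and
\begin{equation}\label{condition}
(1-z)^{3/2}<(n+3)(1-\eta)(\vartheta-\eta z).
\end{equation}
Then $\E(P_a^n-1+\vartheta)_+<\vartheta$.
\end{lemma}

\begin{proof}
Put $A=(1-\eta)z$ and $B=\vartheta-\eta z$. Both numbers are positive. By
Lemma \ref{deficit},
$$\E(P_a^n-1+\vartheta)_+\le\vartheta-A+\E(1-\vartheta-P_a^n)_+,$$
so we must show that the last term is less than $A$.

By convexity, $P_a^n\ge1-z+X$, where $X=(1-z)n\rho t$. Thus
$1-\vartheta-P_a^n\le A-B-X$. We have $\E X=0$. Using \eqref{moments},
the inequalities $\frac n2\rho^2\le-\log(1-z)\le z/\sqrt{1-z}$, and
\eqref{condition}, we get
$$\E X^2=\frac{2n\rho^2(1-z)^2}{n+3}\le\frac{4z(1-z)^{3/2}}{n+3}<4AB.$$
Finally, $y_+\le(y+A+B)^2/(4(A+B))$ for all real $y$. Hence
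$$\E(A-B-X)_+\le\frac{4A^2+\E X^2}{4(A+B)}<A.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{main} for $n\ge5$]
Take $\eta=\vartheta=5/(n+1)$. For all $\rho<1$,
$$k_n(\rho)\ge\Bigl(1-\frac2{n+1}\Bigr)\Bigl(1-\frac8{3(n+1)}\Bigr)
\ge1-\eta.$$
Condition \eqref{condition} follows from $(n+3)(1-\eta)\eta>1$. This
reads $4n^2-7n-61>0$, and holds for $n\ge5$.
\end{proof}

For $n=3,4$, Lemma \ref{criterion} covers the range
$0<\rho\le\rho_n$, where
$$\rho_3=\frac23,\qquad\rho_4=\frac8{17}.$$
Indeed, $k_n$ is decreasing. The left side of \eqref{condition} is convex
in $z$ and the right side is affine. So it is enough to check
\eqref{condition} at $z=0$ and at some $z_n\ge z(\rho_n)$. We have
$\theta_3=0.4592\ldots$ and $\theta_4=0.32$, and the required values are
as follows. The last two columns show \eqref{condition} with
$\vartheta=\theta_n$.
$$\begin{array}{c|c|c|c|c|c}
n&k_n(\rho_n)&\eta&z_n&z=0&z=z_n\\ \hline
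3&>0.417&0.59&0.586&1<1.12&0.267<0.278\\
4&>0.541&0.46&0.394&1<1.20&0.472<0.524
\end{array}$$

\subsection{Large dilations in dimensions three and four}
Let $n\in\{3,4\}$ and $c=1-\theta_n$. As $\rho\to1$ in the direction of a
point of $\Phi(\RP^n)$, a round sphere appears and \eqref{trunc} tends to
an equality. To treat this regime we replace the truncation by a slightly
larger function to which Lemma \ref{extremal} applies. Put
$$f_1=\Bigl(\frac{n+2}{2(n+1)c}\Bigr)^{1/n},\qquad
f_2=\frac{n+2}{n+1}\,f_1,$$
and define
$$\chi(y)=\begin{cases}
y^{-n}-c,&0<y\le f_1,\\[2pt]
\frac{n(n+1)}2\,f_1^{-n-2}\,(f_2-y)_+^2,&y\ge f_1.
\end{cases}$$
The two expressions agree to second order at $f_1$. Thus $\chi$ is
nonnegative and of class $C^1$, and $\chi'$ is concave.

The function $\zeta(y)=y^{-n}-\chi(y)$ equals $c$ on $(0,f_1]$, is
concave on $[f_1,f_2]$, and equals $y^{-n}$ on $[f_2,\infty)$. Being
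$C^1$, it is nonincreasing. It follows that
\begin{equation}\label{zeta}
\chi(y)\ge(y^{-n}-c)_+,\qquad\zeta(y)\ge\min(y^{-n},f_2^{-n}).
\end{equation}

Since $1/P_a$ is a decreasing affine function of $t$, the function
$\chi(1/P_a)$ has a convex derivative with respect to $t$. By Lemma
\ref{extremal},
\begin{equation}\label{reduction}
\E(P_a^n-c)_+\le\E\chi(1/P_a)\le\E\chi(f),\qquad
f=\frac{1-\rho t_*}{\sqrt{1-\rho^2}}.
\end{equation}
We can write
\begin{equation}\label{fdef}
f=\delta+\ell\sigma,\qquad\delta=\sqrt{\frac{1-\rho}{1+\rho}},\qquad
\ell=\frac{(n+1)(1-\delta^2)}{2n\delta}.
\end{equation}
The condition $\rho\ge\rho_n$ means $\delta^2\le1/5$ for $n=3$, and
$\delta\le3/5$ for $n=4$. The following one-variable estimates are proved
in sections 3.2 and 3.3.

\begin{lemma}\label{three}
If $n=3$ and $0<\delta\le1/\sqrt5$, then $\E\chi(f)<\theta_3$.
\end{lemma}

\begin{lemma}\label{four}
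If $n=4$ and $0<\delta\le3/5$, then $\E\chi(f)<\theta_4$.
\end{lemma}

Together with \eqref{reduction} and section 2.5, they complete the proof
of Proposition \ref{main}.

\section{Proofs of auxiliary lemmas}

\subsection{Proof of Lemma \ref{extremal}}
We vary three coefficients at a time. Arguments of this kind are familiar
in extremal problems for quadratic forms; compare \cite{SB}. After
mollifying $\psi$ and adding a small multiple of $t^3$, we may assume
that $\psi$ is smooth and $\psi'''>0$ on $[-1,1]$.

Let $J(\alpha)=\E\psi(\sum\alpha_ix_i^2)$ on the compact set defined by
\eqref{height}, and let $J_i=\E[x_i^2\psi'(t)]$ be its partial
derivatives. The rotation field $x_j\partial_i-x_i\partial_j$ maps
$x_ix_j$ to $x_j^2-x_i^2$, and $t$ to $2(\alpha_i-\alpha_j)x_ix_j$.
Integration by parts therefore gives, for distinct indices $i,j,k$,
\begin{align*}
J_i-J_j&=2(\alpha_i-\alpha_j)\,\E[x_i^2x_j^2\psi''(t)],\\
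\E[x_j^2(x_i^2-x_k^2)\psi''(t)]
&=2(\alpha_i-\alpha_k)\,\E[x_i^2x_j^2x_k^2\psi'''(t)].
\end{align*}
Consider the flow
$$(\dot\alpha_i,\dot\alpha_j,\dot\alpha_k)
=(\alpha_j-\alpha_k,\ \alpha_k-\alpha_i,\ \alpha_i-\alpha_j),$$
with the other coefficients fixed. It preserves the constraints in
\eqref{height}, and
\begin{align*}
\dot J&=(\alpha_j-\alpha_k)(J_i-J_j)-(\alpha_i-\alpha_j)(J_j-J_k)\\
&=4(\alpha_i-\alpha_j)(\alpha_j-\alpha_k)(\alpha_i-\alpha_k)\,
\E[x_i^2x_j^2x_k^2\psi'''(t)].
\end{align*}
If initially $\alpha_i\ge\alpha_j>\alpha_k$, then
$\alpha_i>\alpha_j>\alpha_k$ for small positive times, and $J$ strictly
increases. So a maximum point of $J$ contains no such triple, which means
that its $n$ smallest coefficients coincide. By \eqref{height}, it is a
permutation of $(1,-\frac1n,\dots,-\frac1n)$.\qed

\subsection{Proof of Lemma \ref{three}}
We have to show that $\E f^{-3}-\theta_3<\E\zeta(f)$. Write $f=q/\mu$,
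where
$$q=\varepsilon+(1-\varepsilon)\sigma,\qquad
\varepsilon=\frac{3\delta^2}{2+\delta^2},\qquad
\mu=\frac\varepsilon\delta.$$
Then $\mu^2=\varepsilon(3-\varepsilon)/2$, and the assumption
$\delta^2\le1/5$ gives
\begin{equation}\label{range}
\frac{15}{11}\,\delta^2\le\varepsilon\le\frac3{11},\qquad
\frac{15}{11}\,\varepsilon\le\mu^2\le\frac{45}{121}.
\end{equation}

For a positive definite matrix $S$ of order four, the formula for the
volume of an ellipsoid reads $\E(x^TSx)^{-2}=(\det S)^{-1/2}$.
Differentiating in the direction of the identity, we get
$\E(x^TSx)^{-3}=\frac14(\det S)^{-1/2}\operatorname{tr}S^{-1}$. The
function $q$ corresponds to $S=\operatorname{diag}(\varepsilon,1,1,1)$,
so
$$\E f^{-3}=\theta_3\,(1-\varepsilon/3)^{3/2}(1+3\varepsilon).$$
In our range $(1-\varepsilon/3)^{3/2}\le1-\varepsilon/2+\varepsilon^2/20$.
As $\theta_3<0.46$, we conclude that
\begin{equation}\label{excess}
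\E f^{-3}-\theta_3\le0.46\,(2.5\varepsilon-1.4\varepsilon^2)
=\varepsilon\,(1.15-0.644\varepsilon).
\end{equation}

Next we bound $\E\zeta(f)$ from below. Here $1.311<f_2<1.312$, and
$q_2:=\mu f_2<1$ by \eqref{range}. Also by \eqref{range},
$$0.13+0.87\varepsilon\ge0.13+1.186\,\delta^2\ge0.78\,\delta>\delta/f_2.$$
Hence for $q_2\le y\le1$,
$$\frac{y-\varepsilon}{1-\varepsilon}
\ge y\,\frac{1-\delta/f_2}{1-\varepsilon}\ge0.87\,y.$$
The variable $\sigma$ has density
$\frac2\pi\sqrt{\sigma/(1-\sigma)}\ge\frac2\pi\sqrt\sigma$ on $(0,1)$. So
the set $\{q\le y\}$ has normalized measure at least
$\frac4{3\pi}(0.87y)^{3/2}$, and
\begin{align*}
\E\min(q^{-3},q_2^{-3})
&\ge1+\int_{q_2}^13y^{-4}\cdot\frac4{3\pi}(0.87y)^{3/2}\,dy\\
&\ge1+0.688\,(q_2^{-3/2}-1).
\end{align*}
Multiplying by $\mu^3$ and using \eqref{zeta} and \eqref{range}, we find
$$\E\zeta(f)\ge0.312\,\mu^3+0.688\,(\mu/f_2)^{3/2}
\ge0.496\,\varepsilon^{3/2}+0.577\,\varepsilon^{3/4}.$$
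In view of \eqref{excess}, it remains to check that for
$u=\varepsilon^{1/4}\in(0,1)$,
$$0.644\,u^4+0.496\,u^2+0.577/u>1.15.$$
The left-hand side is convex. At $u=0.65$ its value exceeds $1.21$ and
its derivative lies in $(-0.02,0)$. It is therefore greater than $1.2$ on
the whole interval.\qed

\subsection{Proof of Lemma \ref{four}}
Now $c=0.68$, $f_1=(15/17)^{1/4}=0.96919\ldots$ and $f_2=1.2f_1$. The
variable $\sigma$ has density $\frac34\sigma(1-\sigma)^{-1/2}$. By
\eqref{fdef}, $\chi(f)$ vanishes for $\sigma\ge\sigma_2$, where
$$\sigma_2=\frac{8\delta(f_2-\delta)}{5(1-\delta^2)}.$$
This number increases with $\delta$, since $f_2>1$, and is less than
$0.85$ at $\delta=0.6$. By convexity,
$(1-\sigma)^{-1/2}\le1+\beta\sigma$ on $[0,\sigma_2]$, where
$$\beta=\beta(\delta)=\frac1{\sqrt{1-\sigma_2}+1-\sigma_2}$$
is also increasing in $\delta$. Since
$3/(4\ell^2)=6\theta_4\delta^2/(1-\delta^2)^2$, we obtain
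\begin{equation}\label{Ibound}
\E\chi(f)\le\frac{6\theta_4\delta^2}{(1-\delta^2)^2}
\Bigl(I_1+\frac\beta\ell\,I_2\Bigr),\qquad
I_j=\int_\delta^\infty\chi(y)(y-\delta)^j\,dy.
\end{equation}

Let $\zeta_j=\int_0^\infty\zeta(y)y^j\,dy$. Direct integration gives
$$\zeta_0=\frac{68}{75f_1^3},\qquad\zeta_1=\frac{0.772}{f_1^2},\qquad
\zeta_2=\frac{1.17056}{f_1},$$
that is, $\zeta_0=0.99590\ldots$, $\zeta_1=0.82185\ldots$ and
$\zeta_2=1.20776\ldots$. Using $\chi=y^{-4}-\zeta$ and the fact that
$\zeta=c$ on $(0,\delta]$, we find
$$6\delta^2I_1=(1-\delta^2)^2-\delta^2K,\qquad3\delta I_2=N,$$
where
\begin{align*}
K&=6\zeta_1-2-6\zeta_0\delta+(3c+1)\delta^2,\\
N&=1-3\zeta_2\delta+6\zeta_1\delta^2-3\zeta_0\delta^3+c\delta^4.
\end{align*}
By \eqref{Ibound}, the lemma follows from
\begin{equation}\label{goal}
3.2\,\beta N<(1-\delta^2)K.
\end{equation}

For $0\le\delta\le0.6$ we have
\begin{align*}
K&\ge2.93-5.976\,\delta+3.04\,\delta^2\ge2.93\,(1-1.025\delta)^2,\\
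N&\le1-3.6232\,\delta+4.9312\,\delta^2-2.9876\,\delta^3+0.68\,\delta^4
\le(1-0.9\delta)^4.
\end{align*}
In the last inequality the difference of the two sides equals
$$\delta\,\bigl[0.0239(1-\delta)^3-0.0007+0.0005\,\delta
-0.0001\,\delta^2\bigr]\ge0.$$
Thus \eqref{goal} holds whenever
$$\beta(\delta)<Q(\delta):=
\frac{2.93\,(1-1.025\delta)^2(1-\delta^2)}{3.2\,(1-0.9\delta)^4}.$$
The function $Q$ increases on $[0,0.6]$. Indeed,
$$(1-0.9\delta)\,\frac{Q'}Q
=3.6-\frac{2.05(1-0.9\delta)}{1-1.025\delta}
-\frac{2\delta(1-0.9\delta)}{1-\delta^2},$$
and the two fractions are increasing, with sum less than $3.32$ at
$\delta=0.6$. Since $\beta$ increases as well, it suffices to note that
\begin{align*}
\beta(0.35)&<0.86<0.91<Q(0),\\
\beta(0.55)&<1.43<1.50<Q(0.35),\\
\beta(0.6)&<1.82<1.86<Q(0.55).
\end{align*}
This proves the lemma.\qed

\section{Proof of Theorem \ref{counter}}

\subsection{From potentials to conformal metrics}
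In this section gradients and Laplacians refer to $g_0$. The connection
between eigenvalue maximization and Schr\"odinger operators of bounded
index is well known; see \cite{GNS,KS2}. We use it in the following
elementary form.

\begin{lemma}\label{potential}
Let $n\ge3$ and let $U$ be a smooth positive function on $\RP^n$. Suppose
that $\E(|\nabla v|^2-Uv^2)\ge0$ on a closed subspace of codimension two
in $H^1(\RP^n)$. Then some smooth metric $g\in[g_0]$ satisfies
$$\bar\lambda_2(g)\ge\tfrac12\,\omega_n\,(\E U)^{n/2}.$$
\end{lemma}

\begin{proof}
The constants $(\min U)^{(n-2)/4}$ and $(\max U)^{(n-2)/4}$ are a
subsolution and a supersolution of
$$-\Delta w+w^{\frac{n+2}{n-2}}=Uw.$$
Hence this equation has a smooth positive solution. Let
$g=w^{4/(n-2)}g_0$. For $v=wu$, integration by parts gives
$$\int\bigl(|\nabla u|_g^2-u^2\bigr)\,dv_g
=\int\bigl(|\nabla v|^2-Uv^2\bigr)\,dv_{g_0}.$$
By the max-min principle, $\lambda_2(g)\ge1$. Dividing the equation by
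$w$ and averaging, we get
$$\E w^{4/(n-2)}=\E U+\E|\nabla\log w|^2\ge\E U.$$
Therefore
$\vol(g)=\frac12\omega_n\E w^{2n/(n-2)}\ge\frac12\omega_n(\E U)^{n/2}$ by
Jensen's inequality.
\end{proof}

\subsection{Splitting of the first eigenspace}
The first three distinct eigenvalues of $(\RP^n,g_0)$ are $0$, $2(n+1)$
and $4(n+3)$. Write $x=(x_0,x')$ and $s=x_0^2$. The eigenspace of
$2(n+1)$ is the orthogonal sum
$$\R\Bigl(s-\frac1{n+1}\Bigr)\oplus\mathcal H_1\oplus\mathcal H_2.$$
Here $\mathcal H_1$ consists of the products of $x_0$ with linear forms
in $x'$, and $\mathcal H_2$ consists of the harmonic quadratic forms in
$x'$. These two spaces are orthogonal on each level set of $s$. For
$\psi\in\mathcal H_j$ and any continuous function $\varphi$,
$$\E[\varphi(s)\psi^2]=\E_j[\varphi(s)]\;\E\psi^2,$$
where $\E_1$ and $\E_2$ are the averages with weights $s(1-s)$ and
$(1-s)^2$, respectively. Put $A=n+7$. The beta integral gives
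$$\E_1s^k=\frac{3\cdot5\cdots(2k+1)}{(A-2)A\cdots(A+2k-4)},\qquad
\E_2s^k=\frac{1\cdot3\cdots(2k-1)}{(A-2)A\cdots(A+2k-4)}.$$
Define
$$Y=s^2-\frac{6s}A+\frac3{A(A-2)},$$
and note that $-9/A^2\le Y\le1$.

\begin{lemma}\label{Y}
For every $\psi\in\mathcal H_1\oplus\mathcal H_2$,
$$\E(Y\psi^2)=0,\qquad\E(Y^2\psi^2)\le\frac{216}{(n+5)(n+7)^3}\,\E\psi^2.$$
Moreover,
$$\E Y=\frac{24}{(n+1)(n+3)(n+5)(n+7)}.$$
\end{lemma}

\begin{proof}
The moment formulas give $\E_1Y=\E_2Y=0$ and
\begin{align*}
(A-2)A^3\,\E_1Y^2&=\frac{945A^2}{(A+2)(A+4)}-\frac{1260A}{A+2}
+540-\frac{9A}{A-2},\\
(A-2)A^3\,\E_2Y^2&=\frac{105A^2}{(A+2)(A+4)}-\frac{180A}{A+2}
+108-\frac{9A}{A-2}.
\end{align*}
In the first line, the first two terms add up to
$-315\frac{A^2+16A}{A^2+6A+8}\le-315$, so the total is at most $216$. The
second line is less than $213$. The value of $\E Y$ follows from
$\E s=\frac1{n+1}$ and $\E s^2=\frac3{(n+1)(n+3)}$.
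\end{proof}

\subsection{Construction of the metric}
Consider the positive potential
$$U=2(n+1)+\tau Y-\gamma,\qquad\tau=\frac{n+3}8,\qquad
\gamma=\frac9{5(n+5)(n+7)(n+11)}.$$

\begin{proposition}\label{index}
If $v\in H^1(\RP^n)$ is orthogonal to $1$ and to $s$, then
$\E(|\nabla v|^2-Uv^2)\ge0$.
\end{proposition}

\begin{proof}
Write $v=\psi+v'$, where $\psi\in\mathcal H_1\oplus\mathcal H_2$ and $v'$
is orthogonal to the first two eigenspaces. Then
$$\E|\nabla v|^2-2(n+1)\E v^2\ge(2n+10)\,\E v'^2\ge16\tau\,\E v'^2.$$
Using $Y\le1$ and $\E(Y\psi^2)=0$, and completing the square, we obtain
\begin{align*}
\E(|\nabla v|^2-Uv^2)
&\ge\gamma\,\E\psi^2-2\tau\,\E(Y\psi v')+15\tau\,\E v'^2\\
&\ge\gamma\,\E\psi^2-\frac\tau{15}\,\E(Y^2\psi^2).
\end{align*}
By Lemma \ref{Y}, the last expression is at least
$$\frac9{5(n+5)(n+7)}\Bigl(\frac1{n+11}-\frac{n+3}{(n+7)^2}\Bigr)\E\psi^2
\ge0.\qedhere$$
\end{proof}

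\begin{proof}[Proof of Theorem \ref{counter}]
By Lemma \ref{Y},
$$\E U=2(n+1)+\frac{6(n+26)}{5(n+1)(n+5)(n+7)(n+11)}.$$
Lemma \ref{potential}, Proposition \ref{index} and Bernoulli's inequality
provide a smooth metric $g\in[g_0]$ with
$$\frac{\bar\lambda_2(g)}{L_n}-1
\ge\frac{3n(n+26)}{10(n+1)^2(n+5)(n+7)(n+11)}
\ge\frac{3n(n+26)}{10(n+5)^5}.$$
The second step is the inequality between the arithmetic and geometric
means. The right-hand side is at least $1/(4n^3)$ provided that
$$(1+5/n)^5\le1.2\,(1+26/n).$$
This holds at $1/n=0$ and at $1/n=1/36$, and hence by convexity for all
$n\ge36$.

Finally, $4\cdot36^3\,\theta_{36}<0.88$ and
$\theta_{n+1}\le\theta_n/\sqrt2$. Since $(1+1/n)^3<\sqrt2$ for $n\ge36$,
we have $4n^3\theta_n<1$ for all such $n$.
\end{proof}

\end{document}
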